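\documentclass[11pt,a4paper,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Push}{Push}

\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\title[Abelianization of the Torelli commutator subgroup]{A short proof that the Torelli commutator subgroup has finitely generated abelianization}
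\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
	We give a short proof of Pshenichnyi's theorem that the abelianization of the commutator subgroup of the genus-three Torelli group is finitely generated. One argument covers closed and once-bordered surfaces of every genus $g \geqslant 3$. It rests on a fixed-point property for actions of the Torelli group on an affine line.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction and preliminaries}

Fix $g \geqslant 3$ and $b \in \{0,1\}$, and consider a compact connected oriented genus-$g$ surface $\Sigma_g^b$ whose boundary has $b$ components. We denote its \emph{mapping class group}, taken relative to the boundary, by $\cM_g^b \coloneqq \Mod(\Sigma_g^b)$. The mapping classes that induce the identity on $H_1(\Sigma_g^b;\Z)$ form the \emph{Torelli group} $\cI_g^b$. The twists about separating curves generate a subgroup $\cK_g^b \leqslant \cI_g^b$, the \emph{Johnson kernel}.

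By Johnson's work \cite{J4}, the commutator subgroup $[\cI_g^b,\cI_g^b]$ is a finite-index subgroup of $\cK_g^b$. For $g \geqslant 4$, finiteness of the first Betti number of $\cK_g^0$ is due to Dimca and Papadima \cite{DP}. In the same range $[\cI_g^b,\cI_g^b]$ is itself finitely generated, by theorems of Ershov and He \cite{EH} (for $g \geqslant 12$) and of Church, Ershov, and Putman \cite{CEP}.

In genus three, finite generation was obtained for $(\cK_3^b)^{\ab}$ by Gaifullin \cite{G}, and then for $[\cI_3^b,\cI_3^b]^{\ab}$ by Pshenichnyi \cite[Theorem~A]{Psh}. The latter proof uses Gaifullin's theorem, his finite-generation criterion for modules, and his subgroup displacement property. It also uses the generators of the commutator subgroup found by Brendle, Margalit, and Putman \cite{BMP}, whose proof includes a computer calculation, and it needs a separate argument for $b=1$. We reprove Pshenichnyi's theorem, which is the case $g=3$ of the following statement, without any of these ingredients.

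\begin{maintheorem} \label{theorem:A}
	If $g \geqslant 3$ and $b \in \{0,1\}$, then $[\cI_g^b,\cI_g^b]^{\ab}$ is a finitely generated abelian group.
\end{maintheorem}

Apart from textbook material, we need only the results of Johnson collected in Theorem~\ref{theorem:Johnson}. Gaifullin's theorem becomes a corollary, since the cokernel of $[\cI_g^b,\cI_g^b]^{\ab} \to (\cK_g^b)^{\ab}$ is finite.

From now on we write $\Sigma$, $\cM$, $\cI$ for $\Sigma_g^b$, $\cM_g^b$, $\cI_g^b$.

\subsection{Separating multitwists and BP maps} \label{section:BP}

All curves are simple and closed, and $T_x$ is the Dehn twist about $x$. A \emph{separating multitwist} is a product, possibly empty, of integer powers of twists about pairwise disjoint separating curves. A \emph{genus-one BP map} is a product $T_yT_z^{-1}$, where $y$ and $z$ are disjoint nonseparating curves that together form the boundary of a genus-one subsurface. Elements of both kinds lie in $\cI$. By the change of coordinates principle \cite[\S 1.3]{FM}, the genus-one BP maps form one conjugacy class of $\cM$.

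A \emph{chain} is a sequence of curves in which consecutive curves cross once and all other pairs are disjoint. If $c_1,c_2,c_3,c_4$ is a chain, then a thin regular neighborhood of $c_1 \cup c_2 \cup c_3$ has genus one and two boundary curves, each crossed once by $c_4$. These two curves thus define a genus-one BP map. Since $g \geqslant 3$, any separating curve $x$ has a side of genus at least two, and that side contains such a chain. Hence \emph{$T_x$ commutes with some genus-one BP map}.

\subsection{Johnson's theorems}

Let $H \coloneqq H_1(\Sigma;\Q)$, and let $\Omega \in \Lambda^2H$ be dual to the intersection form.

\begin{theorem}[Johnson] \label{theorem:Johnson}
	For $g \geqslant 3$ and $b \in \{0,1\}$, the following hold.
	\begin{enumerate}
		\item[\textup{(a)}] The genus-one BP maps generate $\cI$ \textup{\cite{J1}}.
		\item[\textup{(b)}] The group $\cI$ is finitely generated \textup{\cite{J3}}.
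		\item[\textup{(c)}] As a representation of $\cM$, the space $\cI^{\ab} \otimes \Q$ is isomorphic to $\Lambda^3H$ if $b=1$, and to $\Lambda^3H/(\Omega \wedge H)$ if $b=0$ \textup{\cite{J2,J4}}.
	\end{enumerate}
\end{theorem}

A Dehn twist acts unipotently on $H$, and therefore on $\cI^{\ab} \otimes \Q$. This is all we use from~(c).

\subsection{Notation and structure of the paper}

Set $[u,v] \coloneqq uvu^{-1}v^{-1}$ and
\[
	D \coloneqq [\cI,\cI],\qquad A \coloneqq \cI^{\ab},\qquad M \coloneqq D^{\ab},\qquad R \coloneqq \Z[A].
\]
The classes of $h \in \cI$ and $d \in D$ are denoted by $[h] \in A$ and $\overline{d} \in M$. Both $A$ and $M$ are written additively, and $e_a \in R$ is the basis element given by $a \in A$. The rule $e_{[h]}\overline{d} = \overline{hdh^{-1}}$ turns $M$ into an $R$-module. By Theorem~\ref{theorem:Johnson}(b), the ring $R$ is Noetherian and $D$ is the normal closure in $\cI$ of finitely many commutators. So $M$ is a finitely generated $R$-module.

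The argument is divided as follows.

\textbf{Step \hyperref[section:Step1]{1}.} If $\cI$ acts on an affine line and no genus-one BP map acts as a translation, then $\cI$ fixes a point.

\textbf{Step \hyperref[section:Step2]{2}.} Consequently, each prime ideal $\fp \supseteq \Ann M$ of $R$ contains $e_{[C]}-1$ for some genus-one BP map $C$.

\textbf{Step \hyperref[section:Step3]{3}.} By symmetry, each minimal such $\fp$ contains $e_a-1$ for all $a$ in a finite-index subgroup of $A$. This makes $R/\Ann M$, and hence $M$, finitely generated over $\Z$.

\smallskip
Several ideas come from earlier work. The use of the elements $e_a-1$, and of BP maps commuting with separating twists, is Gaifullin's \cite{G}. In Step~1 we pass from one generator to the next as in the commutation-graph arguments of \cite{EH,CEP}, and we get connectivity by Putman's trick \cite{P2}. The relation that replaces commutation is a standard point-pushing calculation; compare \cite{P1}. The three separating twists occurring in it also play a role in \cite{BMP} and \cite[\S 3]{Psh}. Step~2 is the link between Alexander modules and affine representations that goes back to Burde \cite{B} and de~Rham \cite{dR}. Step~3 is an elementary version, over $\Z$, of the symmetry argument of Dimca and Papadima \cite{DP}. Fields of arbitrary characteristic are also combined with symmetry by Luo and Watanabe \cite{LW}, for the hyperelliptic Torelli group.

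\section{Fixed points of affine actions} \label{section:Step1}

An \emph{affine map} of a field $\Bbbk$ is a map $t \mapsto \mu t + \nu$ with $\mu \in \Bbbk^{\times}$ and $\nu \in \Bbbk$. It is a \emph{translation} if $\mu = 1$; this includes the identity. Otherwise it has exactly one fixed point. Any commutator of affine maps is a translation. The goal of this section is the following lemma.

\begin{lemma} \label{lemma:FixedPoint}
	Let $\cI$ act on a field $\Bbbk$ by affine maps. If no genus-one BP map acts as a translation, then some point of $\Bbbk$ is fixed by all of $\cI$.
\end{lemma}

Its proof needs one relation in $\cI$.

\begin{lemma} \label{lemma:Relation}
	There are a genus-one BP map $C$ and a generating set $X$ of $\cM$ such that $[C, sCs^{-1}]$ is a separating multitwist for every $s \in X$.
\end{lemma}

\begin{proof}
	Take a chain $c_1,\ldots,c_{2g}$ on $\Sigma$. Let $N$ be a thin regular neighborhood of $c_1 \cup c_2 \cup c_3$, with boundary curves $y$ and $z$. Put
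	\[
		C \coloneqq T_yT_z^{-1},\qquad X \coloneqq \{T_{c_1},\ldots,T_{c_{2g}},T_y,T_z\}.
	\]
	The set $X$ contains the Humphries generators, so it generates $\cM$ \cite[\S 4.4]{FM}. Among the $c_i$, only $c_4$ meets $y \cup z$. Thus every element of $X$ other than $s \coloneqq T_{c_4}$ commutes with $C$, and only this $s$ has to be considered.

	Let $F \subset \Int N$ be a regular neighborhood of $c_1 \cup c_2$ disjoint from $c_4$; it is a once-holed torus. A regular neighborhood of $N \cup c_4$ has genus two and one boundary curve $\delta$. Deleting $\Int F$ from it leaves a genus-one surface $S$ that contains $y$, $z$, $c_4$. Its boundary curves $x \coloneqq \partial F$ and $\delta$ both separate $\Sigma$. We compute $[C,sCs^{-1}]$ in $\Mod(S)$.

	Glue a disk with a marked point $o$ to $S$ along $x$. This gives a once-holed torus $\widehat{S}$, shown in Figure~\ref{figure:Torus}, and a central extension \cite[Proposition~3.19]{FM}
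	\begin{equation} \label{eq:Capping}
		1 \longrightarrow \langle T_x \rangle \longrightarrow \Mod(S) \longrightarrow \Mod(\widehat{S},o) \longrightarrow 1.
	\end{equation}
	Recall that the point-pushing homomorphism $\Push\colon \pi_1(\widehat{S},o) \to \Mod(\widehat{S},o)$ is $\Mod(\widehat{S},o)$-equivariant. It takes a simple loop to $T_uT_v^{-1}$, where $u$ and $v$ are the boundary curves of an annular neighborhood of the loop, ordered according to its orientation \cite[\S 4.2]{FM}.

	The curves $x$, $y$, $z$ bound the pair of pants $N \setminus \Int F$. So in $\widehat{S}$ the curves $y$, $z$ bound an annulus containing $o$, and $C$ maps to $\Push(\alpha)$ for a core loop $\alpha$ of this annulus that crosses $c_4$ once. Let $\beta$ be the loop that follows $\alpha$ from $o$ to the crossing, goes around $c_4$, and returns the way it came. For a suitable orientation of $c_4$ we have $s(\alpha) = \beta\alpha$. Hence $[C,sCs^{-1}]$ maps to
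	\[
		\Push([\alpha,\beta\alpha]) = \Push([\alpha,\beta]).
	\]
	As $\alpha$ and $c_4$ cross once in the once-holed torus $\widehat{S}$, the element $[\alpha,\beta]$ is conjugate to a simple loop parallel to $\delta$. Its image under $\Push$ is therefore $(T_{x'}T_{\delta}^{-1})^{\pm 1}$ for a curve $x'$ bounding a once-holed torus in $\Int S$. By \eqref{eq:Capping},
	\[
		[C,sCs^{-1}] = (T_{x'}T_{\delta}^{-1})^{\pm 1}\,T_x^{m}\quad\text{for some } m \in \Z.
	\]
	The curves $x$, $x'$, $\delta$ are pairwise disjoint and each separates $\Sigma$, as required.
\end{proof}

\begin{figure}[ht]
	\centering
	\begin{tikzpicture}[scale=0.85]
		\draw[gray] (0.6,0)--(5.4,0) (6,0.6)--(6,3.4) (5.4,4)--(0.6,4) (0,3.4)--(0,0.6);
		\draw[very thick] (0.6,0) arc (0:90:0.6);
		\draw[very thick] (6,0.6) arc (90:180:0.6);
		\draw[very thick] (5.4,4) arc (180:270:0.6);
		\draw[very thick] (0,3.4) arc (270:360:0.6);
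		\draw[thick] (1.8,0)--(1.8,4) (4.2,0)--(4.2,4) (0,1.2)--(6,1.2);
		\filldraw[fill=gray!25, thick] (3,2.4) circle (0.55);
		\draw[dashed] (3,0)--(3,4);
		\fill (3,2.4) circle (0.06);
		\node at (3.25,2.4) {$o$};
		\node at (2.2,2.4) {$x$};
		\node at (3.27,3.5) {$\alpha$};
		\node at (1.55,3) {$y$};
		\node at (4.45,3) {$z$};
		\node at (5.2,1.47) {$c_4$};
		\node at (0.17,3.83) {$\delta$};
	\end{tikzpicture}
	\caption{The once-holed torus $\widehat{S}$. Opposite sides are identified, and $S$ is the complement of the open shaded disk.}
	\label{figure:Torus}
\end{figure}

\begin{proof}[Proof of Lemma~\ref{lemma:FixedPoint}]
	By assumption, each genus-one BP map $E$ has a unique fixed point $p(E) \in \Bbbk$. We use three times the remark that if a map has a unique fixed point, then every map commuting with it fixes that point.

	First, the twist about any separating curve has a fixed point, because it commutes with a genus-one BP map (Section~\ref{section:BP}).

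	Second, every separating multitwist $T_{x_1}^{m_1} \cdots T_{x_r}^{m_r}$ has a fixed point. This is clear if all the $T_{x_i}$ act trivially. If some $T_{x_i}$ acts nontrivially, then its fixed point is unique, and so is fixed by all the $T_{x_j}$.

	Third, let $E$ and $E'$ be genus-one BP maps such that $[E,E']$ is a separating multitwist. Then $[E,E']$ acts as a translation with a fixed point, that is, trivially. So $E$ and $E'$ commute as maps of $\Bbbk$, and $p(E) = p(E')$.

	Now take $C$ and $X$ from Lemma~\ref{lemma:Relation}. Conjugates of separating multitwists are separating multitwists, so the preceding paragraph gives
	\[
		p\bigl(fCf^{-1}\bigr) = p\bigl((fs)C(fs)^{-1}\bigr)\quad\text{for all } f \in \cM,\ s \in X.
	\]
	Since $X$ generates $\cM$, the point $p(fCf^{-1})$ does not depend on $f$. It is thus fixed by every genus-one BP map, and hence by $\cI$, by Theorem~\ref{theorem:Johnson}(a).
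\end{proof}

\section{\texorpdfstring{Prime ideals containing $\Ann M$}{Prime ideals containing Ann M}} \label{section:Step2}

To a prime ideal $\fp$ of $R$ we attach the subgroup
\[
	B_{\fp} \coloneqq \{a \in A : e_a - 1 \in \fp\} \leqslant A.
\]

\begin{lemma} \label{lemma:Primes}
	If $\fp \supseteq \Ann M$, then $B_{\fp}$ contains the class of a genus-one BP map.
\end{lemma}

\begin{proof}
	Let $\Bbbk$ be the fraction field of $R/\fp$, and let $\chi\colon \cI \to \Bbbk^{\times}$ send $h$ to the image of $e_{[h]}$. Suppose, to the contrary, that $\chi(C) \ne 1$ for every genus-one BP map $C$.

	As $M$ is finitely generated and $\fp \supseteq \Ann M$, the localization $M_{\fp}$ is nonzero. By Nakayama's lemma, so is $M \otimes_R \Bbbk$. A nonzero linear functional on this vector space gives a nonzero $R$-linear map $\varphi\colon M \to \Bbbk$. Fix a genus-one BP map $C$ and put $\lambda(h) \coloneqq \varphi\bigl(\overline{[h,C]}\bigr)$ for $h \in \cI$. The identity $[uv,C] = u[v,C]u^{-1}[u,C]$ yields $\lambda(uv) = \chi(u)\lambda(v) + \lambda(u)$. Therefore
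	\[
		h \cdot t \coloneqq \chi(h)t + \lambda(h)
	\]
	is an action of $\cI$ on $\Bbbk$ by affine maps. By Lemma~\ref{lemma:FixedPoint}, it has a global fixed point. However, an element $d \in D$ acts as the translation by
	\[
		\lambda(d) = \varphi\bigl(\overline{d} - \overline{CdC^{-1}}\bigr) = \bigl(1-\chi(C)\bigr)\varphi(\overline{d}),
	\]
	and this is nonzero for some $d$. We have reached a contradiction.
\end{proof}

\section{\texorpdfstring{Finite generation of $M$}{Finite generation of M}} \label{section:Step3}

\begin{proof}[Proof of Theorem~\ref{theorem:A}]
	Let $\mathcal{P}$ be the set of prime ideals of $R$ minimal over $\Ann M$. It is finite, since $R$ is Noetherian. Conjugation gives actions of $\cM$ on $A$, $R$, and $M$, with $f(rm) = f(r)f(m)$ for $f \in \cM$, $r \in R$, $m \in M$. So $\cM$ preserves $\Ann M$ and permutes $\mathcal{P}$, and $f(B_{\fp}) = B_{f(\fp)}$.

	Fix $\fp \in \mathcal{P}$ and put $V \coloneqq B_{\fp} \otimes \Q \subseteq A \otimes \Q$. Let $T$ be any Dehn twist. Some power $T^k$ with $k \geqslant 1$ fixes $\fp$ and hence preserves $V$. By Theorem~\ref{theorem:Johnson}(c), $T$ is unipotent on $A \otimes \Q$, so on this space it is a polynomial in $T^k$:
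	\[
		T = \sum_{j \geqslant 0} \binom{1/k}{j}(T^k-1)^j,
	\]
	with only finitely many nonzero terms. Thus $T$ preserves $V$. Dehn twists generate $\cM$, so $V$ is $\cM$-invariant. By Lemma~\ref{lemma:Primes}, $V$ contains the class of one genus-one BP map, and therefore the classes of all of them. Theorem~\ref{theorem:Johnson}(a) now gives $V = A \otimes \Q$, which means that $B_{\fp}$ has finite index in $A$.

	Choose $n \geqslant 1$ with $nA \subseteq B_{\fp}$ for all $\fp \in \mathcal{P}$. For each $a \in A$ we then have
	\[
		e_a^n - 1 \in \bigcap_{\fp \in \mathcal{P}} \fp = \sqrt{\Ann M},
	\]
	so the image of $e_a$ in $R/\Ann M$ is a root of a monic polynomial $(t^n-1)^{\ell} \in \Z[t]$. Finitely many of these integral elements generate the ring $R/\Ann M$, so its additive group is finitely generated. Since $M$ is a finitely generated module over this ring, it is a finitely generated abelian group.
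\end{proof}

\end{document}
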